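\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{\LARGE Design of Sturm global attractors by Pr\"ufer angles:\\
Homotopies, minimal ODE models, and prescribed equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the dissipative scalar parabolic PDEs
\[ u_t=u_{xx}+f(x,u,u_x) \]
up to homotopy, for Neumann conditions on $0<x<1$ and hyperbolic equilibria. The invariant is the Sturm permutation, which compares the orders of the equilibria at the two boundaries.

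\smallskip\noindent
Two nonlinearities can be deformed into each other, without any bifurcation, if and only if their permutations coincide. In fact, each class is weakly contractible. Moreover, every smooth family of Morse meanders arises by shooting, tangencies included. The proofs use a Pr\"ufer angle on the plane of all solutions of the equilibrium ODE. In terms of that angle, the design of $f$ becomes a convex problem.

\smallskip\noindent
The same method gives three further results. Every Sturm global attractor of dimension $d$ is orbit equivalent to the attractor of a gradient ODE in $\R^d$ with cooperative nearest neighbor coupling. We determine the least number of equilibria which is compatible with any finite set of prescribed equilibrium profiles. Finally, symmetric Sturm permutations are realized by symmetric nonlinearities, which answers a question of Fiedler and Rocha.
\end{abstract}

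\textbf{In one space dimension, the long-time dynamics of reaction, advection, and diffusion is encoded by a single planar curve, the meander. It is much easier to draw a meander than to find the equations which produce it. We show that these equations form one connected family without holes, and that any admissible motion of the meander can be followed by a motion of the equation. We also show that no spatial continuum is needed to produce the dynamics. An attractor of dimension $d$ already occurs in a chain of exactly $d$ overdamped oscillators, however many equilibria it contains.}

\section{Introduction}\label{intro}

The second order ODE
\begin{equation}\label{ODE}
0=v_{xx}+f(x,v,v_x)
\end{equation}
includes all forced pendula, and its boundary value problems can rarely be solved for a given $f$. We impose Neumann conditions $v_x=0$ at $x=0,1$. The solutions are then the equilibria of the PDE
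\begin{equation}\label{PDE}
u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,
\end{equation}
under the same boundary conditions. Throughout, $f=f(x,u,p)$ is of class $C^2$ and satisfies the standard dissipativeness conditions
\begin{equation}\label{diss}
u\,f(x,u,0)<0\ \text{ for } |u|\geq R,\qquad |f(x,u,p)|\leq C(u)(1+|p|^\nu),
\end{equation}
for some $R>0$, some $0\leq\nu<2$, and some continuous function $C$. The solutions which are bounded for all $t\in\R$ form a compact global attractor $\cA_f$, called the \emph{Sturm attractor}. The classical example is the cubic $f=\lambda^2u(1-u^2)$ of Chafee and Infante \cite{chin74}.

In \cite{firo23a,firo23b}, Fiedler and Rocha propose to \emph{design} Sturm attractors. They prescribe a qualitative configuration of equilibria, derive the dynamics from it, and leave $f$ implicit. This program rests on their theorem \cite{firo99} that every admissible configuration comes from at least one $f$. That theorem does not describe the set of all such $f$, and it leaves little room for additional requirements. We therefore ask:
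\begin{quotation}\noindent
\emph{How much freedom remains in the nonlinearity, once the configuration of its equilibria has been prescribed?}
\end{quotation}
Can any two realizations be deformed into each other? Can we prescribe entire bifurcation diagrams, or the actual spatial profiles of the equilibria, or symmetries? How many grid points does a spatially discrete model require? We answer all these questions by one change of unknown, which replaces $f$ by an angle.

\section{Background and outline}\label{back}

The PDE \eqref{PDE} has a Lyapunov function \cite{ze68,ma78}. Hence $\cA_f$ consists of equilibria and heteroclinic orbits. An equilibrium is \emph{hyperbolic} if zero is not an eigenvalue of its linearization, and its \emph{Morse index} is the number of positive eigenvalues. We call $f$ hyperbolic if all its equilibria are. Stable and unstable manifolds are then transverse, by nodal properties \cite{he85,an86}, and the flow on $\cA_f$ is structurally stable \cite{hmo02}.

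Let $f$ be hyperbolic with $N$ equilibria. For $\iota=0,1$, let $h_\iota(1),\ldots,h_\iota(N)$ list them by increasing values at $x=\iota$. Fusco and Rocha \cite{furo91} introduced the \emph{Sturm permutation}
\begin{equation}\label{perm}
\sigma=\sigma_f:=h_0^{-1}\circ h_1 .
\end{equation}
It can be read off from the \emph{shooting curve}, which consists of the values $(v,v_x)$ at $x=1$ of the solutions of \eqref{ODE} with $v_x(0)=0$. The curve is parametrized by $v(0)$. Equilibria are its intersections with the $v$-axis, and hyperbolicity means transversality. The Morse indices $i_j$ of $h_0(j)$ obey
\begin{equation}\label{morse}
i_1=0,\qquad i_{j+1}=i_j+(-1)^{j+1}\,\mathrm{sign}\big(\sigma^{-1}(j+1)-\sigma^{-1}(j)\big);
\end{equation}
see \cite{furo91,ro91}. The dimension of $\cA_f$ is $d=\max_j i_j$.

Three theorems of Fiedler and Rocha establish the central role of $\sigma$. First, $\sigma$ determines all heteroclinic connections \cite{firo96}; see also \cite{wo02}. Second, a permutation is Sturm if and only if it fixes $1$ and $N$, describes a non-selfintersecting meander curve, and has all $i_j\geq0$ \cite{firo99}. Third, by \cite{firo00},
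\begin{equation}\label{orbit}
\sigma_f=\sigma_g\quad\Longrightarrow\quad \cA_f \text{ and } \cA_g \text{ are } C^0 \text{ orbit equivalent.}
\end{equation}

The direct route to \eqref{orbit} would be a homotopy from $f$ to $g$ which preserves hyperbolicity. The proof in \cite{firo00} proceeds differently, by discretization and the addition of unstable directions. To our knowledge, the existence of the homotopy itself has remained open. For $x$-independent, spatially reversible nonlinearities, homotopies have recently been constructed from period maps \cite{ro25,rfl25}. That approach relies on integrability of \eqref{ODE}.

The discrete counterparts of \eqref{PDE} are the \emph{Jacobi systems} of \cite{fuol88},
\begin{equation}\label{jac}
\dot u_j=F_j(u_{j-1},u_j,u_{j+1}),\qquad 1\leq j\leq n,
\end{equation}
with $u_0:=u_1$, $u_{n+1}:=u_n$, and strictly positive off-diagonal partial derivatives. Their permutations \eqref{perm} compare the orders of the equilibria at $j=1$ and $j=n$. By \cite{firo00}, implication \eqref{orbit} remains true if one of the two PDEs is replaced by a dissipative Jacobi system with hyperbolic equilibria; see also \cite[section 8.3]{firo23a}. We use this fact only in corollary \ref{jaccor}. Discretization provides such a system for sufficiently large $n$. We will show that $n=d$ suffices.

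Our method has two classical ingredients. One is the use of polar angles in Sturm--Liouville theory, after Pr\"ufer \cite{pr26}. The other is Smale's idea \cite{sm59} to deform a planar diffeomorphism by deforming a zero-free vector field, and to recover the diffeomorphism by the Poincar\'e--Bendixson theorem. Related ideas on twist maps and braids are discussed in section \ref{disbraid}.

In section \ref{pairs} we recall the topology of meanders. Section \ref{charts} introduces the angle. Our main results are stated in section \ref{res}. The homotopy classification, theorem \ref{homthm}, and the realization of families, theorem \ref{famthm}, are proved in section \ref{hom}. Section \ref{disc} proves theorems \ref{jacthm} and \ref{profthm} on Jacobi systems and prescribed profiles. Section \ref{iso} proves theorem \ref{isothm} on symmetry. We conclude with a discussion in section \ref{dis}.

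\section{Meanders, pairs, and Morse numbers}\label{pairs}

Let $Z=\R^2$ have coordinates $z=(\xi,\eta)$. A \emph{pair} $\Gamma=(\Gamma_0,\Gamma_1)$ consists of the oriented images of two smooth embeddings $\gamma_\iota:\R\to Z$ such that
\begin{equation}\label{ends}
\gamma_0(s)=(0,s),\qquad \gamma_1(s)=(s,0),\qquad\text{for large } |s|.
\end{equation}
If $\Gamma_1$ is the $\xi$-axis, we call $\Gamma_0$ a \emph{meander}. We do not require transversality here. Smooth families are parametrized by compact manifolds $\Lambda$, possibly with boundary. For families, the words ``large'' and ``compact'' are always understood uniformly in the parameter.

Let $\alpha_\iota:\Gamma_\iota\to\R$ be the continuous tangent angles, normalized by $\alpha_0=\pi/2$ and $\alpha_1=0$ for $s\ll0$. By Hopf's Umlaufsatz, they take the same values for $s\gg0$. For $z\in\Gamma_0\cap\Gamma_1$ put
\begin{equation}\label{mu}
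\mu(z):=1+\big(\alpha_1(z)-\alpha_0(z)\big)/\pi .
\end{equation}
The intersection is transverse if and only if $\mu(z)\notin\mathbb Z$. We then call $\lfloor\mu(z)\rfloor$ its \emph{Morse number}.

\begin{defi}
A pair is \emph{Morse} if $\mu>0$ at every intersection, transverse or not.
\end{defi}

If all intersections are transverse, their orders $h_\iota$ along $\Gamma_\iota$ define the permutation \eqref{perm} of the pair.

We use two standard facts.
\begin{enumerate}[(F1)]
\item In a compact disc, fix a smooth embedded arc between two boundary points. The space of embedded arcs which agree with it near the end points, and run in the interior otherwise, is weakly contractible \cite{sm59,gr73}.
\item Isotopies of such arcs extend to ambient isotopies with support in the interior of the disc, also in families \cite{pa60}.
\end{enumerate}

\begin{lem}\label{pairlem}
Let $m\geq1$. Any smooth family of transverse pairs over the sphere $S^{m-1}$, all with the same permutation $\sigma$, extends to a smooth family of transverse pairs over the closed ball $B^m$.
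\end{lem}

\begin{proof}
It suffices to deform the family to a constant one, through transverse pairs. Since embeddedness and transversality are open conditions, the deformation can then be smoothed.

Applying (F1) and (F2) in a large disc, we may assume $\gamma_1(s)=(s,0)$. Linear interpolation moves the $N$ crossings to $(1,0),\ldots,(N,0)$, and their $\gamma_0$-parameters to $1,\ldots,N$. These motions extend to compactly supported isotopies of $Z$ and $\R$, the first of which preserves the axis. In a strip $|\eta|\leq\delta$ of uniform width, $\Gamma_0$ now consists of $N$ graphs $\xi=k+\varphi_k(\eta)$ with $\varphi_k(0)=0$ and $|\varphi_k|<1/2$. Near $\eta=0$ we deform $\varphi_k$ linearly to zero, and the parametrization to unit speed.

Inside a large disc, $\Gamma_0$ is then a union of disjoint arcs in the upper half disc and disjoint arcs in the lower half disc. Their germs at the end points depend only on $\sigma$. By (F1), we deform the first upper arc until it is independent of the parameter. By (F2), we carry the other upper arcs along. Now cut along the first arc. The next arc lies in one of the two resulting discs, which is determined by its end points. We repeat the argument there, and so on. The lower arcs are treated in the same way.
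\end{proof}

By the case $m=1$, the Morse numbers of a transverse pair depend only on $\sigma$. We may therefore compute them from the usual stylized meander of half circles, smoothed and with ends \eqref{ends}. Right turns lower $\alpha_0$ by $\pi$, and left turns raise it by $\pi$. Hence $\mu=i_j+\frac12$ at the $j$-th crossing, with $i_j$ from \eqref{morse}. In particular, every Sturm permutation belongs to some transverse pair, and all such pairs are Morse.

\section{Solution charts: the Pr\"ufer paradigm}\label{charts}

As a warm-up, consider $f=-u$. The solutions of \eqref{ODE} are
\begin{equation}\label{ell}
\ell(x,z):=\xi\cosh(1-x)+\eta\cosh x,\qquad z\in Z.
\end{equation}
The Neumann condition holds at $x=0$ if $z$ lies on the $\eta$-axis, and at $x=1$ if $z$ lies on the $\xi$-axis. This explains \eqref{ends}. From now on, $d$ and $\nabla$ refer to $z$, and positivity of 2-forms refers to $d\xi\wedge d\eta$. The Wronskian $d\ell\wedge d\ell_x=\sinh(1)\,d\xi\wedge d\eta$ is positive. Equivalently, the polar angle $\theta^*(x)\in(0,\pi/2)$ of $\nabla\ell$ has positive derivative.

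We call $f$ \emph{tame} if it is smooth and equals $-u$ outside a compact subset of $[0,1]\times\R^2$. For tame $f$, let $V^f(\cdot,z)$ be the solution of \eqref{ODE} with the same Cauchy data as $\ell(\cdot,z)$ at $x=1$. Put $\Gamma^f_\iota:=\{V^f_x(\iota,\cdot)=0\}$. Then $\Gamma_1^f$ is the $\xi$-axis, and $\Gamma_0^f$ is the shooting curve in the linear coordinates $z$. The tangent of the shooting curve solves the linearization of \eqref{ODE}. By Sturm oscillation theory, the Morse number at a hyperbolic equilibrium is therefore its Morse index \cite{furo91,ro91}.

Clearly $V^f=\ell$ for large $|z|$, and the Wronskian of the linearized ODE does not vanish. Thus $V^f$ is an example of the following notion.

\begin{defi}
A \emph{solution chart} for a pair $\Gamma$ is a smooth function $V:[0,1]\times Z\to\R$ such that
\begin{enumerate}[(V1)]
\item $dV\wedge dV_x>0$;
\item $V=\ell$ for large $|\ell|$, and $\nabla V$ is a positive multiple of $\nabla\ell$ for large $|z|$;
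\item $V_x(\iota,\cdot)=0$ on $\Gamma_\iota$, for $\iota=0,1$.
\end{enumerate}
\end{defi}

In the linear coordinates $(\ell,\ell_x)$, condition (V2) implies
\begin{equation}\label{hpm}
V=H^\pm(x,\ell)\qquad\text{for large } \pm\ell_x ,
\end{equation}
with smooth functions $H^\pm(x,u)$ such that $H_u^\pm>0$, and $H^\pm=u$ for large $|u|$. In particular $V-\ell$ is bounded.

We say that $f$ \emph{realizes} $\Gamma$ if some orientation preserving diffeomorphism from $Z$ to the $(v,v_x)$-plane maps $\Gamma_0$ onto the shooting curve of $f$ and $\Gamma_1$ onto the $v$-axis, as oriented curves.

\begin{lem}\label{chartlem}
Let $V$ be a solution chart for $\Gamma$. Then $V(\iota,\cdot):\Gamma_\iota\to\R$ is an increasing diffeomorphism. Moreover, some tame $f$ realizes $\Gamma$, and its equilibria are precisely the functions $V(\cdot,z)$ with $z\in\Gamma_0\cap\Gamma_1$. Smooth families of charts yield smooth families of $f$.
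\end{lem}

\begin{proof}
By (V1), the map $\Psi^x:=(V,V_x)(x,\cdot)$ is a local diffeomorphism. It is proper, because $V-\ell$ is bounded and $V_x=H_x^\pm+H_u^\pm\ell_x$ in the regions \eqref{hpm}. Hence it is a covering of $\R^2$, and thus a diffeomorphism. We may therefore define a smooth function $f^V$ by
\begin{equation}\label{fV}
f^V\big(x,V(x,z),V_x(x,z)\big):=-V_{xx}(x,z).
\end{equation}
The solutions of the ODE \eqref{ODE} for $f^V$ are precisely the $V(\cdot,z)$. By (V2) we have $f^V=-u$ for large $|u|$, say for $|u|\geq R$.

By (V3), $\Psi^\iota$ embeds $\Gamma_\iota$ into the $v$-axis. On the ends of $\Gamma_\iota$ we have $V=\ell$. The embedding is therefore increasing and onto. Thus $\Gamma_\iota$ parametrizes all solutions with $v_x(\iota)=0$, and $f^V$ realizes $\Gamma$ via $\Psi^1$.

It remains to cut off large $|p|$. Put
\begin{equation}\label{cut}
f:=-u+\chi(p)\,(f^V+u),
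\end{equation}
where $\chi$ is even, has compact support, and equals $1$ on a large interval. The set of $(x,z)\in[0,1]\times\Gamma_0$ with $|V|\leq R$ is compact. For a sufficiently large interval, we therefore have $f=f^V$ along all $V(\cdot,z)$ with $z\in\Gamma_0$. Hence the shooting curve and the equilibria are unchanged.
\end{proof}

Note that the construction returns $f$ itself when $V=V^f$, provided the interval is large enough.

By (V1) and (V2), any solution chart has a unique smooth \emph{angle} $\theta:[0,1]\times Z\to\R$ such that
\begin{equation}\label{angle}
\nabla V=|\nabla V|\,(\cos\theta,\sin\theta)
\end{equation}
and $\theta=\theta^*(x)$ for large $|z|$. For any function of the form \eqref{angle},
\begin{equation}\label{wron}
dV\wedge dV_x=|\nabla V|^2\,\theta_x\;d\xi\wedge d\eta .
\end{equation}
Since $Z$ is two-dimensional, \eqref{angle} imposes no integrability condition on $\theta$. The next lemma is Smale's argument from \cite{sm59}.

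\begin{lem}\label{intlem}
Fix $x$. Let $\theta:Z\to\R$ be smooth and equal to $\theta^*(x)$ for large $|z|$. Then there is a smooth $U:Z\to\R$ such that $\nabla U$ is a positive multiple of $(\cos\theta,\sin\theta)$, and $U=\ell(x,\cdot)$ for large $|\ell|$. It can be chosen to depend smoothly on $x$ and on further parameters.
\end{lem}

\begin{proof}
The unit vector field $X=(-\sin\theta,\cos\theta)$ is constant outside a closed disc $D$. There it preserves $\ell$ and increases $\ell_x$. Since $X$ has no zeros, it has no periodic orbits. By the Poincar\'e--Bendixson theorem, no half orbit stays in $D$. An orbit which has left $D$, in either time direction, follows a straight ray and never returns. Hence $\ell_x$ runs from $-\infty$ to $+\infty$ along every orbit.

Choose $r$ such that $\ell_x>-r$ on $D$. The line $T=\{\ell_x=-r\}$ is crossed transversely, and in one direction only. Every orbit therefore meets $T$ exactly once, and the flow defines a diffeomorphism $T\times\R\to Z$. Let $U(z)$ be the value of $\ell$ at the point where the orbit of $z$ meets $T$. By the implicit function theorem, $U$ is smooth in all variables. Its gradient is nonzero and orthogonal to $X$. We have $U=\ell$ near $T$, which fixes the sign of the gradient. Finally, $U=\ell$ on all level lines of $\ell$ which miss $D$.
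\end{proof}

\begin{prop}\label{angleprop}
A smooth function $\theta:[0,1]\times Z\to\R$ is the angle of a solution chart for $\Gamma$ if, and only if,
\begin{enumerate}[({A}1)]
\item $\theta_x>0$;
\item $\theta=\theta^*(x)$ for large $|z|$;
\item $|\theta(\iota,\cdot)-\alpha_\iota|<\pi/2$ on $\Gamma_\iota$, for $\iota=0,1$.
\end{enumerate}
Smooth families of pairs and angles yield smooth families of charts. For fixed $\Gamma$, the set of angles is convex. For fixed $\Gamma$ and $\theta$, the set of charts is convex.
\end{prop}

\begin{proof}
Let $\theta$ be the angle of a chart. Then (A2) holds by definition, and (A1) by \eqref{wron}. Lemma \ref{chartlem} gives $\cos(\theta(\iota,\cdot)-\alpha_\iota)>0$ on $\Gamma_\iota$. Since (A3) holds on the ends, it holds everywhere by continuity.

Conversely, assume (A1)--(A3). Lemma \ref{intlem}, with parameter $x$, gives a function $\widetilde V$ with angle $\theta$ which satisfies (V2). It satisfies (V1) by \eqref{wron}. By (A3), the restriction $\widetilde V(\iota,\cdot):\Gamma_\iota\to\R$ is an increasing diffeomorphism. Hence
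\[ \widetilde V_x(\iota,\cdot)=b_\iota\big(\widetilde V(\iota,\cdot)\big)\quad\text{on }\Gamma_\iota , \]
for smooth functions $b_\iota$. They have compact support, by (V2) and \eqref{ends}. Choose a smooth $b(x,u)$ of compact support with $b(\iota,\cdot)=b_\iota$. Choose a smooth $\psi(x)$ with $\psi(\iota)=0$ and $\psi'(\iota)=1$, so small that $|\psi\,b_u|<1$. Put
\begin{equation}\label{corr}
V:=\widetilde V-\psi(x)\,b(x,\widetilde V).
\end{equation}
Then $\nabla V=(1-\psi b_u)\nabla\widetilde V$. Thus $V$ still has angle $\theta$, and satisfies (V1) and (V2). At $x=\iota$ we have $V_x=\widetilde V_x-b_\iota(\widetilde V)$, which proves (V3).

Conditions (A1)--(A3) are convex in $\theta$. For fixed $\theta$, conditions (V2), (V3), and \eqref{angle} with $\nabla V\neq0$ are convex in $V$, and they imply (V1).
\end{proof}

\section{Design by angles: main results}\label{res}

For a Sturm permutation $\sigma$, let $\cD_\sigma$ be the set of hyperbolic $f\in C^2$ which satisfy \eqref{diss} and $\sigma_f=\sigma$. A \emph{family} of nonlinearities over a compact space is a continuous map $\lambda\mapsto f_\lambda\in C^2_{\mathrm{loc}}$ which satisfies \eqref{diss} with $R,\nu,C$ independent of $\lambda$. A \emph{homotopy} is a family over an interval.

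\begin{thm}\label{homthm}
Two hyperbolic nonlinearities are joined by a homotopy of hyperbolic nonlinearities if, and only if, their Sturm permutations coincide.

More generally, each $\cD_\sigma$ is weakly contractible: for all $m\geq1$, every family in $\cD_\sigma$ over $S^{m-1}$ extends to a family in $\cD_\sigma$ over $B^m$.
\end{thm}

This strengthens \eqref{orbit}, which compares only the two flows at the ends of the homotopy. The theorem rests on the following realization result, which does not assume hyperbolicity.

\begin{thm}\label{famthm}
For tame $f$, the pair $\Gamma^f$ is Morse. Conversely, every smooth family $\Gamma^\lambda$, $\lambda\in\Lambda$, of Morse pairs is realized by a smooth family of tame nonlinearities $f_\lambda$, via a smooth family of diffeomorphisms.

Suppose in addition that $\Gamma^\lambda=\Gamma^{g_\lambda}$ in a neighborhood of a closed set $\Lambda'\subseteq\Lambda$, for a given smooth family of tame $g_\lambda$. Then we can achieve $f_\lambda=g_\lambda$ on $\Lambda'$.
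\end{thm}

For a single transverse meander, this is the theorem of \cite{firo99}. In general it says that the Morse condition is the only restriction on the bifurcations of shooting curves, for any number of parameters and any degeneracy.

A \emph{nose} consists of two crossings which are adjacent in both orders $h_0$ and $h_1$.

\begin{cor}\label{nosecor}
Let $\sigma_0,\ldots,\sigma_k$ be Sturm permutations, each obtained from its predecessor by insertion or deletion of a nose. Then any $f\in\cD_{\sigma_0}$ and $g\in\cD_{\sigma_k}$ are joined by a homotopy whose only nonhyperbolic equilibria are $k$ saddle-nodes. In particular, any hyperbolic $f$ with $N$ equilibria can be deformed to $-u$ by $(N-1)/2$ saddle-node bifurcations, and no others.
\end{cor}

\begin{proof}
For each step, push the nose of the larger stylized meander through the axis, by one generic quadratic tangency. All other Morse numbers are unchanged. If the nose has Morse numbers $i$ and $i+1$, then $\mu=i+1>0$ at the tangency. Realize these $k$ families by theorem \ref{famthm}, and join their ends by theorem \ref{homthm}. For the last claim, note that any meander with $N\geq3$ has an innermost arc, and that this arc is a nose.
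\end{proof}

Next we turn to ODE models.

\begin{thm}\label{jacthm}
Let $\sigma$ be a Sturm permutation with maximal Morse number $d$, and let $n\geq\max\{d,2\}$. Then $\sigma$ is the permutation of a smooth dissipative Jacobi system \eqref{jac} in $\R^n$ with hyperbolic equilibria. The system is the negative gradient flow of an energy
\[ E(u)=\sum_{j=1}^{n-1}E_j(u_j,u_{j+1}),\qquad \partial_1\partial_2E_j<0 . \]
\end{thm}

\begin{cor}\label{jaccor}
Every Sturm attractor of dimension $d\geq1$ with hyperbolic equilibria is orbit equivalent to the global attractor of a gradient Jacobi system in $\R^d$. It is not orbit equivalent to the attractor of any ODE in $\R^n$ with $n<d$.
\end{cor}

\begin{proof}
For $d\geq2$, combine theorem \ref{jacthm} with the Jacobi version of \eqref{orbit}. For $d=1$ the attractor is an interval with alternating sinks and saddles, and a scalar ODE suffices. Finally, an unstable manifold of dimension $d$ does not embed in $\R^{d-1}$.
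\end{proof}

For example, the 3-nose attractor $\cA_{rq}$ of \cite{firo23a,firo23b}, with its $2(r+1)(q+1)-1$ equilibria, occurs in a chain of $r+q$ oscillators.

We can also prescribe the equilibria themselves. Let $v_1,\ldots,v_K\in C^\infty[0,1]$ satisfy the Neumann conditions. Assume that all differences $v_k-v_l$, $k\neq l$, have only simple zeros, as is necessary for solutions of one ODE \eqref{ODE}. The curves $x\mapsto(x,v_k,v_k')$ are then disjoint. Hence the tame $f$ with $f(x,v_k,v_k')=-v_k''$ form a nonempty convex set. Their meanders $\Gamma_0^f$ pass through the \emph{marked points} $z_k:=(v_k(1),0)$. By convexity, they all belong to one class $\mathfrak M$ under compactly supported isotopies which fix the marked points. Such $f$ will usually have many additional equilibria.

\begin{thm}\label{profthm}
Among all smooth hyperbolic $f$ with \eqref{diss} which have $v_1,\ldots,v_K$ as equilibria, the least total number of equilibria equals the least number of axis crossings of a transverse Morse meander in $\mathfrak M$.

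In particular, $v_1,\ldots,v_K$ are all the equilibria of some such $f$ if, and only if, $\mathfrak M$ contains a transverse Morse meander which meets the axis only at the marked points.
\end{thm}

\begin{cor}\label{profcor}
Deform the equilibria of a smooth $f\in\cD_\sigma$ smoothly through Neumann profiles, keeping all zeros of their differences simple. Then the final profiles are precisely the equilibria of some $g\in\cD_\sigma$.
\end{cor}

\begin{proof}
The interpolating tame nonlinearities can be chosen smoothly along the deformation. The boundary values of the profiles never collide. An axis preserving isotopy which follows the marked points therefore carries the initial class $\mathfrak M$ to the final one. Now apply theorem \ref{profthm} at both ends.
\end{proof}

Our last result concerns the \emph{trivial equivalences} $(\kappa u)(x)=-u(x)$ and $(\rho u)(x)=u(1-x)$. They generate a Klein 4-group, which acts by
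\begin{equation}\label{triv}
\begin{aligned}
f^\kappa(x,u,p)&=-f(x,-u,-p), &\qquad \sigma^\kappa&=\kappa\sigma\kappa,\\
f^\rho(x,u,p)&=f(1-x,u,-p), & \sigma^\rho&=\sigma^{-1}.
\end{aligned}
\end{equation}
On the right, $\kappa(j)=N+1-j$. Symmetry of $f$ implies symmetry of $\sigma_f$. The converse realization problem is left open in \cite[section 3]{firo23a}.

\begin{thm}\label{isothm}
Let the Sturm permutation $\sigma$ be fixed by a subgroup $G\leq\langle\kappa,\rho\rangle$. Then some tame $f\in\cD_\sigma$ is fixed by $G$.
\end{thm}

\section{Families and homotopies}\label{hom}

\subsection{Proof of theorem \ref{famthm}.}\label{fampf}

Fix $z\in\Gamma_0\cap\Gamma_1$. Real numbers $t_0<t_1$ with $|t_\iota-\alpha_\iota(z)|<\pi/2$ exist if, and only if,
\[ \alpha_0(z)-\pi/2<\alpha_1(z)+\pi/2 . \]
This is the condition $\mu(z)>0$. By (A1) and (A3), any pair with a solution chart is therefore Morse. This applies to $\Gamma^f$.

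Conversely, let all $\Gamma^\lambda$ be Morse. At any point $(\lambda,z)\in\Lambda\times Z$ we can choose $t_0<t_1$ such that $|t_\iota-\alpha_\iota(z)|<\pi/2$ whenever $z\in\Gamma^\lambda_\iota$. Indeed, this is trivial unless $z$ lies on both curves. The sets $\{(\lambda,z): z\in\Gamma_\iota^\lambda\}$ are closed, and $\alpha_\iota$ is continuous on them. Hence the function $(1-x)t_0+xt_1$ satisfies (A1) and (A3) in a neighborhood of $(\lambda,z)$. For $|z|>r$, with $r$ large, the function $\theta^*$ does the same.

Cover $\Lambda\times\{|z|\leq r\}$ by finitely many bounded neighborhoods of the first kind. Glue all these functions by a partition of unity in $(\lambda,z)$. The partition does not depend on $x$, and (A1), (A3) are convex conditions at each $(\lambda,z)$. We thus obtain a smooth family $\theta^\lambda$ with (A1)--(A3). Proposition \ref{angleprop} and lemma \ref{chartlem} provide $f_\lambda$.

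For the relative claim, choose smooth $\phi_1,\phi_2:\Lambda\to[0,1]$, supported in the given neighborhood, with $\phi_2=1$ on $\Lambda'$ and $\phi_1=1$ on the support of $\phi_2$. Let $\theta^{g_\lambda}$ be the angle of $V^{g_\lambda}$. By proposition \ref{angleprop}, there are charts $W^\lambda$ with angles $\phi_1\theta^{g_\lambda}+(1-\phi_1)\theta^\lambda$. On the support of $\phi_2$, the charts $W^\lambda$ and $V^{g_\lambda}$ have the same angle. Hence $\phi_2V^{g_\lambda}+(1-\phi_2)W^\lambda$ is again a family of charts. It equals $V^{g_\lambda}$ on $\Lambda'$, and lemma \ref{chartlem} completes the proof. \qed

\subsection{Proof of theorem \ref{homthm}.}\label{hompf}

We first recall the a priori bounds. Let $v$ be an equilibrium of a nonlinearity with \eqref{diss}. At a maximum with $v\geq R$ we would have $v_x=0$ and $v_{xx}>0$, which is impossible, even at the boundary. Minima are treated likewise, so $|v|<R$.

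Next suppose $|f|\leq C'(1+p^2)$ for $|u|\leq R$. Then $|\frac{d}{dx}\log(1+v_x^2)|\leq2C'|v_x|$. Integrate from a zero of $v_x$ over an interval on which $v$ is monotone. This gives
\begin{equation}\label{apriori}
|v|<R,\qquad |v_x|\leq P:=e^{2C'R}.
\end{equation}
Along a homotopy of hyperbolic nonlinearities, the equilibria therefore continue by the implicit function theorem, and no others appear. Their boundary values remain distinct. Hence the permutation is constant.

It remains to extend a family $f_\lambda\in\cD_\sigma$ from $S^{m-1}$ to $B^m$. We start by making it tame. Choose $C'\geq R$ uniformly in $\lambda$. Let $\chi(u,p)\in[0,1]$ be smooth with compact support, and equal to $1$ near the rectangle $|u|\leq R$, $|p|\leq P$. Consider
\begin{equation}\label{tame}
f_\lambda+s(1-\chi)(-u-f_\lambda),\qquad 0\leq s\leq1 .
\end{equation}
These functions are pointwise convex combinations of $f_\lambda$ and $-u$. They satisfy \eqref{diss} uniformly, with the same $R$ and $C'$. By \eqref{apriori}, the equilibria and their linearizations do not depend on $s$. At $s=1$ the family equals $-u$ outside a fixed compact set.

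Now approximate this family, uniformly in $C^2$, by a smooth family $g_\lambda$ of tame nonlinearities, and interpolate linearly. The shooting curves change only slightly in $C^1$, and not at all outside a compact set. The interpolation therefore remains in $\cD_\sigma$. We place both deformations in a collar of $S^{m-1}$ in $B^m$. It then suffices to extend $g_\lambda$.

By lemma \ref{pairlem}, the pairs $\Gamma^{g_\lambda}$ extend to a smooth family of transverse pairs over $B^m$. They all have permutation $\sigma$, and hence are Morse. After a radial reparametrization, the family depends only on $\lambda/|\lambda|$ near the boundary. We extend $g_\lambda$ to that neighborhood in the same way. Theorem \ref{famthm}, with $\Lambda'=S^{m-1}$, extends $g_\lambda$ to a tame family over $B^m$ which realizes these pairs. That family lies in $\cD_\sigma$. \qed

\section{Finitely many angles}\label{disc}

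We now replace the increasing function $x\mapsto\theta(x,z)$ by a finite sequence. Let $\Gamma$ be a pair, $n\geq2$, and $0\leq x_1<\dots<x_n\leq1$. Write $\ell^j:=\ell(x_j,\cdot)$. We consider smooth functions $\theta_1,\ldots,\theta_n$ on $Z$ with
\begin{equation}\label{discang}
\begin{gathered}
0<\theta_{j+1}-\theta_j<\pi,\qquad \theta_j=\theta^*(x_j)\ \text{ for large }|z|,\\
|\theta_1-\alpha_0|<\pi/2\ \text{ on }\Gamma_0,\qquad |\theta_n-\alpha_1|<\pi/2\ \text{ on }\Gamma_1 .
\end{gathered}
\end{equation}
These conditions are again convex at each point.

\begin{lem}\label{disclem}
Assume \eqref{discang}. Let $\widetilde U_j$ be any functions with the properties of lemma \ref{intlem}, for $x_j$ and $\theta_j$. Then there are smooth functions $U_j$, equal to $\widetilde U_j$ on any prescribed compact set, such that
\begin{enumerate}[(i)]
\item $U_j=\ell^j$ for large $|z|$;
\item each $(U_j,U_{j+1}):Z\to\R^2$ is an orientation preserving diffeomorphism;
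\item $U_1:\Gamma_0\to\R$ and $U_n:\Gamma_1\to\R$ are increasing diffeomorphisms.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{discang}, we have $d\widetilde U_j\wedge d\widetilde U_{j+1}>0$, and the derivatives of $\widetilde U_1$ along $\Gamma_0$ and of $\widetilde U_n$ along $\Gamma_1$ are positive. Put
\[ U_j:=\ell^j+\chi(\varepsilon z)(\widetilde U_j-\ell^j), \]
where $\chi\in[0,1]$ has compact support and equals $1$ on the unit disc. As in \eqref{hpm}, the difference $\widetilde U_j-\ell^j$ is bounded. For small $\varepsilon$ and $|z|\geq1/\varepsilon$, we therefore have $\nabla U_j=a_j(z)\nabla\ell^j+O(\varepsilon)$, with $a_j$ in a fixed compact subset of $(0,\infty)$. Thus the positivity statements persist. By (i), the maps in (ii) and (iii) are proper, and hence they are diffeomorphisms.
\end{proof}

\subsection{Proof of theorem \ref{jacthm}.}

Let $\Gamma$ be a transverse pair with permutation $\sigma$. Then $0<\mu<n+1$ at all crossings. Put $x_j:=(j-\frac12)/n$ for $0\leq j\leq n+1$, and define $\ell^0,\ell^{n+1}$ by \eqref{ell} as well. With $c:=2\cosh(1/n)>2$ we have
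\begin{equation}\label{rec}
\ell^{j-1}+\ell^{j+1}=c\,\ell^j .
\end{equation}
Moreover $\ell^0=\ell^1$ on the $\eta$-axis, and $\ell^{n+1}=\ell^n$ on the $\xi$-axis.

At a crossing, the second line of \eqref{discang} allows any value of $\theta_n-\theta_1$ in the open interval $((\mu-2)\pi,\mu\pi)$. The first line allows any value in $(0,(n-1)\pi)$. These intervals intersect precisely if $0<\mu<n+1$. At all other points, the inequalities are trivially solvable. A partition of unity, as in section \ref{fampf}, yields a solution of \eqref{discang}. Let $U_j$ be given by lemma \ref{disclem}.

By \eqref{rec}, the positive area form $\omega:=d\ell^j\wedge d\ell^{j+1}$ does not depend on $j$. Each $U_j$ is one of two global coordinates on $Z$. Integration in the other coordinate gives a smooth function $P_j$ with
\[ dU_j\wedge dP_j=\omega,\qquad 1\leq j\leq n. \]
For $u\in\R^n$, define points $y_0,\ldots,y_n\in Z$ by
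\begin{gather*}
(U_j,U_{j+1})(y_j)=(u_j,u_{j+1})\quad\text{for } 1\leq j<n,\\
y_0\in\Gamma_0,\quad U_1(y_0)=u_1,\qquad\qquad y_n\in\Gamma_1,\quad U_n(y_n)=u_n .
\end{gather*}
Both $y_{j-1}$ and $y_j$ lie on the level line $U_j=u_j$. Our vector field is
\begin{equation}\label{Fj}
F_j(u):=P_j(y_j)-P_j(y_{j-1}).
\end{equation}
It depends only on $u_j$ and its neighbors in $\R^n$. To match the format \eqref{jac}, we may add the vanishing terms $u_0-u_1$ to $F_1$ and $u_{n+1}-u_n$ to $F_n$.

\emph{Gradient structure.} Write $\omega=w_j\,dU_j\wedge dU_{j+1}$ with $w_j>0$. In the coordinates $(U_j,U_{j+1})$ we have $\partial P_j/\partial U_{j+1}=w_j$ and $\partial P_{j+1}/\partial U_j=-w_j$. Hence
\[ \frac{\partial F_j}{\partial u_{j+1}}=\frac{\partial F_{j+1}}{\partial u_j}=w_j(y_j)>0 . \]
Thus $F$ is a Jacobi system with symmetric linearization, and therefore a negative gradient. Since $w_j(y_j)$ depends only on $(u_j,u_{j+1})$, the energy has the stated form.

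\emph{Equilibria.} The function $P_j$ is strictly monotone along each level line of $U_j$. Therefore $F(u)=0$ if and only if $y_0=\dots=y_n$. Equivalently, $u=(U_1,\ldots,U_n)(z)$ for some $z\in\Gamma_0\cap\Gamma_1$. By lemma \ref{disclem}(iii), the permutation of the system is $\sigma$.

\emph{Hyperbolicity.} A vector in the kernel of $F'$ at an equilibrium induces variations $\delta y_j$. The independent forms $dU_j$ and $dP_j$ take the same values on $\delta y_{j-1}$ as on $\delta y_j$. Hence all $\delta y_j$ coincide, and they are tangent to both $\Gamma_0$ and $\Gamma_1$. By transversality they vanish, and so does the kernel vector. Since $F'$ is symmetric, the equilibrium is hyperbolic.

\emph{Dissipativeness.} Restricted to the level lines of $U_j$, the form $dP_j-d\ell^{j+1}$ vanishes outside a compact subset of $Z$. Its integrals along these lines are therefore uniformly bounded. With \eqref{rec} and lemma \ref{disclem}(i), we obtain
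\[ F_j(u)=\ell^{j+1}(y_j)-\ell^{j+1}(y_{j-1})+O(1)=u_{j-1}-c\,u_j+u_{j+1}+O(1), \]
uniformly on $\R^n$, where $u_0=u_1$ and $u_{n+1}=u_n$. Thus $u\cdot F(u)\leq-(c-2)|u|^2+O(|u|)$, and the system is dissipative. The discrete sign condition $aF_j(a,a,a)<0$ for large $|a|$ holds as well. \qed

\subsection{Proof of theorem \ref{profthm}.}

Let $f$ be smooth and hyperbolic, with the $v_k$ among its equilibria. The cutoff \eqref{tame} makes $f$ tame without changing the equilibria. Its meander is then transverse and Morse, and belongs to $\mathfrak M$. This proves one inequality.

Conversely, let $\cM\in\mathfrak M$ be transverse and Morse, with $N$ crossings and with Morse numbers $m_k\geq0$ at the marked points. We construct a tame hyperbolic $f$ with at most $N$ equilibria, including the $v_k$. For an arbitrary choice of $m_k\geq0$, the same construction still yields a hyperbolic $f$, without the bound. This shows that both minima exist.

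\emph{Step 1: the marked points.} Choose a tame $g$ which equals $-v_k''(x)+c_k(u-v_k(x))$ near each curve $(x,v_k,v_k')$. The eigenvalues at $v_k$ are $c_k-j^2\pi^2$, $j\geq0$. Choose $c_k$ such that $v_k$ is hyperbolic with Morse index $m_k$. Put $\Gamma:=\Gamma^g$.

The curves $\Gamma_0$ and $\cM$ cross the axis at $z_k$ in the same direction. By a local deformation of $\cM$ through transverse meanders, we may assume that they coincide near each $z_k$. Since both belong to $\mathfrak M$, we have $\cM=\Phi(\Gamma_0)$, where $\Phi$ is isotopic to the identity with compact support and with fixed marked points. By uniqueness of tubular neighborhoods, we may take $\Phi$ to be the identity on small discs around the $z_k$. We call these discs \emph{holes}. Inside each hole, $\Gamma_0$ and $\Gamma_1$ are two arcs which meet only at $z_k$.

Relative to the holes, $\Phi$ is isotopic to a product of powers of the Dehn twists around them \cite[proposition 3.19]{fama12}. One such twist changes $\alpha_0(z_k)$ by $\pm2\pi$ and leaves $\alpha_0$ unchanged in the other holes. Since the Morse numbers of $\Gamma_0$ and $\cM$ agree at all $z_k$, all exponents vanish. Thus $\Gamma_0$ and $\cM$ are isotopic relative to the holes.

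\emph{Step 2: auxiliary lines.} Let $\theta^g$ be the angle of $V^g$. Choose $0=x_1<\dots<x_n=1$ such that the values $v_1(x_j),\ldots,v_K(x_j)$ are distinct for each $j$. Take the partition so fine that the functions $\theta^g(x_j,\cdot)$ satisfy \eqref{discang}.

For each $1<j<n$, choose $K-1$ level lines of $V^g(x_j,\cdot)$ which separate the marked points from each other. We call them the \emph{lines of level} $j$, and shrink the holes to avoid them. Orient each such line $L$ so that its tangent angle is $\alpha_L=\theta^g(x_j,\cdot)+\pi/2$. Under compactly supported deformations of $L$, we keep this normalization at infinity. To \eqref{discang} we add the condition
\begin{equation}\label{leaf}
\theta_j=\alpha_L-\pi/2\quad\text{on each line $L$ of level } j .
\end{equation}

Consider a point on exactly two curves of the system formed by $\Gamma_0$, $\Gamma_1$, and all the lines. Let $L$ and $L'$ have levels $j<j'$. Conditions \eqref{discang} and \eqref{leaf} are solvable at that point if, and only if,
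\begin{equation}\label{pairwise}
\begin{aligned}
0&<\alpha_{L'}-\alpha_L<(j'-j)\pi &&\text{on } L\cap L',\\
0&<\alpha_L-\alpha_0<j\pi &&\text{on } \Gamma_0\cap L,\\
-\pi&<\alpha_1-\alpha_L<(n-j)\pi &&\text{on } L\cap\Gamma_1,\\
-\pi&<\alpha_1-\alpha_0<n\pi &&\text{on } \Gamma_0\cap\Gamma_1 .
\end{aligned}
\end{equation}
Initially \eqref{pairwise} holds at all intersections, because $\theta^g(x_j,\cdot)$ is a solution. The intersections form a compact set. A small perturbation with compact support outside the holes therefore preserves \eqref{pairwise}. After such a perturbation, all intersections are transverse and there are no triple points. Note that all bounds in \eqref{pairwise} are multiples of $\pi$. Hence \eqref{pairwise} persists at any crossing which moves while remaining transverse.

\emph{Step 3: removal of bigons.} A \emph{bigon} is a disc outside the holes which is bounded by an arc $a$ of one curve $A$ and an arc $b$ of another curve $B$. Suppose there is a bigon, and choose one which is minimal under inclusion. A piece of any curve inside it, with both ends on the same side, would cut off a smaller bigon. Hence $A$ and $B$ do not enter its interior, and any third curve $C$ meets it in disjoint arcs from $a$ to $b$.

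Push $a$ across the bigon to a parallel copy of $b$ just outside it. This removes two crossings of $A$ with $B$. For each third curve $C$ separately, the same final curve can be reached by an isotopy which stays transverse to $C$, by sliding along the disjoint arcs of $C$. Hence the number of crossings with $C$ is unchanged, and \eqref{pairwise} remains valid. In particular, lines of equal level remain disjoint.

After finitely many steps, no bigon remains. We keep the names of the curves. By the bigon criterion for arcs with fixed end points \cite[section 1.2.7]{fama12}, the arcs of $\Gamma_0$ and $\Gamma_1$ in a large disc minus the holes now have the least possible number of crossings in their isotopy classes. By step 1, the transverse pair $\Gamma$ has at most $N$ crossings.

\emph{Step 4: new coordinates.} By \eqref{pairwise}, conditions \eqref{discang} and \eqref{leaf} are solvable at every point. They are then solvable nearby: extend $\alpha_L$ smoothly off $L$, and keep the remaining angles constant. A partition of unity gives a global solution. Let $\widetilde U_j$ be given by lemma \ref{intlem}.

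By \eqref{leaf}, the lines of level $j$ are level lines of $\widetilde U_j$. They have never moved across a marked point. Hence the numbers $\widetilde U_j(z_k)$ are ordered like the numbers $v_k(x_j)$. For $j=1,n$ this follows from monotonicity along $\Gamma_0,\Gamma_1$. Compose $\widetilde U_j$ with a compactly supported increasing diffeomorphism of $\R$, and apply lemma \ref{disclem}. This achieves
\[ U_j(z_k)=v_k(x_j)\qquad\text{for all } j,k. \]

\emph{Step 5: interpolation.} For $1\leq j<n$, the map $(V^g(x_j,\cdot),V^g(x_{j+1},\cdot))$ has positive Jacobian and is linear for large $|z|$. It is therefore a diffeomorphism. Define
\[ \Theta_j:=\big(V^g(x_j,\cdot),V^g(x_{j+1},\cdot)\big)^{-1}\circ(U_j,U_{j+1}),\qquad V^j(x,z):=V^g\big(x,\Theta_j(z)\big). \]
The diffeomorphism $\Theta_j$ has compact support and fixes all $z_k$. Hence $V^j$ satisfies (V1), equals $\ell$ for large $|z|$, and has $V^j(\cdot,z_k)=v_k$. It equals $U_j$ at $x=x_j$, and $U_{j+1}$ at $x=x_{j+1}$.

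Choose a smooth $\chi(t)\in[0,1]$ with $\chi=0$ for $t\leq0$, $\chi=1$ for $t\geq\varepsilon$, and $|t\chi'(t)|\leq\varepsilon$. A slowly varying function of $\log t$ will do. Put $\widetilde V:=V^1$ on $[x_1,x_2]$, and
\[ \widetilde V:=V^{j-1}+\chi(x-x_j)\,(V^j-V^{j-1})\qquad\text{on }[x_j,x_{j+1}],\quad 1<j<n . \]
We have $V^j-V^{j-1}=O(x-x_j)$ in $C^1(Z)$. For $x_j\leq x\leq x_j+\varepsilon$, this gives
\[ d\widetilde V\wedge d\widetilde V_x=dU_j\wedge\Big((1-\chi)\,dV_x^{j-1}(x_j,\cdot)+\chi\,dV_x^{j}(x_j,\cdot)\Big)+O(\varepsilon), \]
which is positive for small $\varepsilon$. Thus $\widetilde V$ satisfies (V1), (V2), and $\widetilde V(\cdot,z_k)=v_k$. Its boundary values $U_1$ and $U_n$ are increasing diffeomorphisms on $\Gamma_0$ and $\Gamma_1$.

We can therefore apply the correction \eqref{corr}. Here $b_\iota(v_k(\iota))=v_k'(\iota)=0$, and the graphs of the $v_k$ are disjoint near $x=0,1$. Hence we can choose $b$ to be supported near $x=0,1$ and to vanish on all these graphs. We obtain a solution chart $V$ for $\Gamma$ with $V(\cdot,z_k)=v_k$. Lemma \ref{chartlem} provides the required $f$. \qed

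\section{Isotropy}\label{iso}

In this section we prove theorem \ref{isothm}. Let the trivial equivalences act on $Z$ by $\kappa z=-z$ and $\rho(\xi,\eta)=(\eta,\xi)$. On pairs, $\kappa$ also reverses both orientations, and $\rho$ also exchanges the labels $0$ and $1$.

\begin{lem}\label{sympair}
If the Sturm permutation $\sigma$ is fixed by $G$, then so is some transverse pair with permutation $\sigma$.
\end{lem}

\begin{proof}
Start from any transverse pair with permutation $\sigma$. On the sphere $Z\cup\{\infty\}$, its curves are closed and have $N+1$ crossings. Number these along either curve by $j$ modulo $N+1$, with $j=0$ at $\infty$. Along either curve, the sign of the $j$-th crossing is $(-1)^{j+1}$. The curves define a cell decomposition of the sphere.

Consider the following rules for $\kappa$, $\rho$, and $\kappa\rho$, respectively:
\[ h_\iota(j)\mapsto h_\iota(-j),\qquad h_\iota(j)\mapsto h_{1-\iota}(j),\qquad h_\iota(j)\mapsto h_{1-\iota}(-j). \]
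By \eqref{perm} and \eqref{triv}, the cases $\iota=0$ and $\iota=1$ of a rule agree precisely if the corresponding group element fixes $\sigma$. The rules also map the edges between consecutive crossings, and they preserve the parity of $j$. Consequently, $\kappa$ preserves the cyclic order of the four edges at every crossing, and $\rho,\kappa\rho$ reverse it at every crossing. Thus $G$ acts on the faces as well, and hence simplicially on the barycentric subdivision.

Make all triangles of that subdivision equilateral. This defines a conformal structure on the sphere, on which $G$ acts by conformal and anticonformal maps. In the standard conformal coordinate at a vertex, the edges are equally spaced rays. Each of our curves has equally many triangles on its two sides there. Hence both curves are real analytic, and they cross at right angles.

Uniformize the sphere as $\mathbb C\cup\{\infty\}$, keeping $\infty$ fixed. The finite group $G$ then acts on $\mathbb C$ by similarities. It has a fixed point, which we move to the origin. After a rotation, the four ends of the curves have the directions of the half axes in \eqref{ends}. The elements of $G$ are linear isometries which permute these directions as the linear maps $\kappa,\rho,\kappa\rho$ do. They therefore equal those maps.

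By analyticity at $\infty$, each end is eventually the graph of a bounded function over its half axis. Multiply the four functions by the same cutoff, far from the origin. This achieves \eqref{ends}, and preserves both the symmetry and the crossings.
\end{proof}

Let $\Gamma$ be the pair from lemma \ref{sympair}. It is Morse, and hence has solution charts by section \ref{fampf}. The group $G$ acts affinely on these charts and their angles, by
\begin{align*}
V^\kappa(x,z)&=-V(x,-z), & \theta^\kappa(x,z)&=\theta(x,-z),\\
V^\rho(x,z)&=V(1-x,\rho z), & \theta^\rho(x,z)&=\pi/2-\theta(1-x,\rho z).
\end{align*}
Note that $\ell$ and $\theta^*$ are fixed. By proposition \ref{angleprop}, averaging over $G$ gives an invariant angle. The charts with that angle form a nonempty, convex, invariant set. A second average gives an invariant chart $V$.

The set of solutions $V(\cdot,z)$ is now invariant under $G$, and therefore $f^V$ in \eqref{fV} is fixed by $G$. The even cutoff \eqref{cut} preserves this symmetry. This proves theorem \ref{isothm}. \qed

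\section{Discussion}\label{dis}

\subsection{Exact shooting curves}

Theorem \ref{famthm} realizes meanders up to diffeomorphism. The method also decides exact realization. A meander equals $\Gamma_0^f$ for some tame $f$ if, and only if, $\alpha_0<\theta^*(1)+\pi/2$ along the whole curve. In the $(v,v_x)$-plane, this says that the tangent never turns left as far as the upward vertical.

Necessity follows from (A1) and (A3), since $V^f$ has angle $\theta^*(1)$ at $x=1$. Conversely, the inequality lets us choose the local angles in section \ref{fampf} equal to $\theta^*$ near $x=1$. The construction then gives $\widetilde V=\ell$ near $x=1$, and $b_1=0$. Hence $V$ and $\ell$ have the same Cauchy data at $x=1$.

\subsection{Twist maps and braids}\label{disbraid}

The coordinate changes $(U_{j-1},U_j)\mapsto(U_j,U_{j+1})$ are monotone twist maps. Decompositions into twist maps, together with their tridiagonal gradient flows, have been developed by Le Calvez \cite{lc99}. There the direction of twist alternates. Theorem \ref{jacthm} requires a single direction, and the least possible number of factors.

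The equilibrium profiles also form a positive braid. Wiest \cite{wi11} has shown that the Garside length of a braid can be read from the winding of its curve diagram. Our condition $0<\mu<n+1$ is an analogue for Jacobi systems. The braid Conley index of Ghrist, van den Berg, and Vandervorst \cite{gvv03,gv09} gives lower bounds for the equilibria which are forced by given profiles. For Neumann conditions and hyperbolic equilibria, theorem \ref{profthm} gives the exact minimum.

It was observed in \cite[section 3]{firo23a} that $\sigma$ does not determine the spatial order in which the equilibria cross. By corollary \ref{profcor}, every rearrangement which avoids tangencies does occur. By theorem \ref{homthm}, there are no others.

\subsection{Limitations}

Our homotopies generally depend on $x$ and $u_x$, even if their end points do not. We make no claim on homotopies inside smaller classes of nonlinearities, or inside the symmetric classes of theorem \ref{isothm}. The Jacobi systems of theorem \ref{jacthm} have nonlinear coupling. We do not know how many sites are needed for the standard discrete Laplacian with on-site nonlinearities.

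At nonhyperbolic parameter values, theorem \ref{famthm} prescribes the equilibria and their shooting curve, but it does not classify the flow on the attractor. Finally, the equilibrium ODE does not see the time-periodic orbits which occur under periodic boundary conditions. An analogous design theory on the circle would therefore require an additional idea.

\begin{thebibliography}{99}\small

\bibitem{an86} S.~Angenent. The Morse--Smale property for a semilinear parabolic equation. \emph{J.~Diff.~Eqs.} \textbf{62} (1986), 427--442.

\bibitem{chin74} N.~Chafee and E.F.~Infante. A bifurcation problem for a nonlinear partial differential equation of parabolic type. \emph{Appl.~Anal.} \textbf{4} (1974), 17--37.

\bibitem{fama12} B.~Farb and D.~Margalit. \emph{A Primer on Mapping Class Groups.} Princeton Univ.~Press, 2012.

\bibitem{firo96} B.~Fiedler and C.~Rocha. Heteroclinic orbits of semilinear parabolic equations. \emph{J.~Diff.~Eqs.} \textbf{125} (1996), 239--281.

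\bibitem{firo99} B.~Fiedler and C.~Rocha. Realization of meander permutations by boundary value problems. \emph{J.~Diff.~Eqs.} \textbf{156} (1999), 282--308.

\bibitem{firo00} B.~Fiedler and C.~Rocha. Orbit equivalence of global attractors of semilinear parabolic differential equations. \emph{Trans.~Amer.~Math.~Soc.} \textbf{352} (2000), 257--284.

\bibitem{firo23a} B.~Fiedler and C.~Rocha. Design of Sturm global attractors 1: Meanders with three noses, and reversibility. \emph{Chaos} \textbf{33} (2023), 083127; arXiv:2302.12531.

\bibitem{firo23b} B.~Fiedler and C.~Rocha. Design of Sturm global attractors 2: Time-reversible Chafee--Infante lattices of 3-nose meanders. arXiv:2306.05232 (2023).

\bibitem{fuol88} G.~Fusco and W.M.~Oliva. Jacobi matrices and transversality. \emph{Proc.~Roy.~Soc.~Edinburgh A} \textbf{109} (1988), 231--243.

\bibitem{furo91} G.~Fusco and C.~Rocha. A permutation related to the dynamics of a scalar parabolic PDE. \emph{J.~Diff.~Eqs.} \textbf{91} (1991), 111--137.

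\bibitem{gvv03} R.W.~Ghrist, J.B.~van den Berg, and R.C.~Vandervorst. Morse theory on spaces of braids and Lagrangian dynamics. \emph{Invent.~Math.} \textbf{152} (2003), 369--432.

\bibitem{gv09} R.W.~Ghrist and R.C.~Vandervorst. Scalar parabolic PDEs and braids. \emph{Trans.~Amer.~Math.~Soc.} \textbf{361} (2009), 2755--2788.

\bibitem{gr73} A.~Gramain. Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte. \emph{Ann.~Sci.~\'Ecole Norm.~Sup.} \textbf{6} (1973), 53--66.

\bibitem{hmo02} J.K.~Hale, L.T.~Magalh\~aes, and W.M.~Oliva. \emph{Dynamics in Infinite Dimensions.} Springer, 2002.

\bibitem{he85} D.~Henry. Some infinite-dimensional Morse--Smale systems defined by parabolic partial differential equations. \emph{J.~Diff.~Eqs.} \textbf{59} (1985), 165--205.

\bibitem{lc99} P.~Le Calvez. D\'ecomposition des diff\'eomorphismes du tore en applications d\'eviant la verticale. \emph{M\'em.~Soc.~Math.~France} \textbf{79} (1999).

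\bibitem{ma78} H.~Matano. Convergence of solutions of one-dimensional semilinear parabolic equations. \emph{J.~Math.~Kyoto Univ.} \textbf{18} (1978), 221--227.

\bibitem{pa60} R.S.~Palais. Local triviality of the restriction map for embeddings. \emph{Comment.~Math.~Helv.} \textbf{34} (1960), 305--312.

\bibitem{pr26} H.~Pr\"ufer. Neue Herleitung der Sturm--Liouvilleschen Reihenentwicklung stetiger Funktionen. \emph{Math.~Ann.} \textbf{95} (1926), 499--518.

\bibitem{ro91} C.~Rocha. Properties of the attractor of a scalar parabolic PDE. \emph{J.~Dyn.~Diff.~Eqs.} \textbf{3} (1991), 575--591.

\bibitem{ro25} C.~Rocha. Classification of connection graphs of global attractors for $S^1$-equivariant parabolic equations. \emph{Port.~Math.} \textbf{82} (2025), 297--323.

\bibitem{rfl25} C.~Rocha, B.~Fiedler, and A.~L\'opez-Nieto. Classifications of global attractors for $S^1$-equivariant parabolic equations: a survey. arXiv:2507.10051 (2025).

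\bibitem{sm59} S.~Smale. Diffeomorphisms of the 2-sphere. \emph{Proc.~Amer.~Math.~Soc.} \textbf{10} (1959), 621--626.

\bibitem{wi11} B.~Wiest. How to read the length of a braid from its curve diagram. \emph{Groups Geom.~Dyn.} \textbf{5} (2011), 673--681; see also the subsequent correction.

\bibitem{wo02} M.~Wolfrum. A sequence of order relations: encoding heteroclinic connections in scalar parabolic PDE. \emph{J.~Diff.~Eqs.} \textbf{183} (2002), 56--78.

\bibitem{ze68} T.I.~Zelenyak. Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable. \emph{Diff.~Eqs.} \textbf{4} (1968), 17--22.

\end{thebibliography}
\end{document}
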